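# GLOBAL STABILITY OF FRONTS IN BISTABLE CML: THE CRITICAL COUPLING AND THE BRJUNO CONDITION

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the long-time behaviour of interfaces in the diffusive Coupled Map Lattice (CML) whose local map is bistable and piecewise affine with slope $a$. Coutinho and Fernandez proved that its fronts of rational velocity attract all kinks when the coupling $\epsilon$ is below an unspecified bound, which depends on the velocity. We show that every interface converges to a front, throughout the interior of every velocity plateau, if and only if $\epsilon<(2+a)/(2+2a)$. For an irrational velocity and any $\epsilon\in(0,1)$, every interface approaches the family of fronts, and all interfaces have an asymptotic phase if and only if the velocity is a Brjuno number. At the edges of the plateaus, interfaces can drift logarithmically in time. Localized initial conditions do not drift, and we prove their convergence to a single front.

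## 1 Introduction

In an extended system with two stable phases, the boundary between them usually settles into a motion of definite speed and shape. A mathematical account of this has two parts. One constructs the travelling fronts, and one proves that they attract the other configurations joining the two phases.

In continuous time the second part is classical. It is due to Fife and McLeod [8] for the bistable reaction-diffusion equation, and to Zinner [14] for the moving fronts of its lattice version. Less is known when time and space are both discrete. For continuous local maps, Carretero-González, Arrowsmith and Vivaldi [2] gave numerical evidence of relaxation to a fixed shape, and described the locking of the velocity by a circle map.

For the piecewise affine CML, Coutinho and Fernandez [3] constructed the fronts by symbolic dynamics. They showed that the velocity $v$ is a Devil's staircase in the discontinuity point $c$ of the local map, and that every interface has position $vt+o(t)$. The existence of fronts and the selection of their velocity were later extended to general couplings [4], to general increasing bistable maps [5], and to fronts between periodic patterns [6].

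To our knowledge, the strongest result on global convergence is still Theorem 8.1 of [3]. For a given rational velocity and a given proper fraction of its plateau, it provides some $\epsilon_0>0$ below which every kink converges to a front. Whole plateaus are treated there only for the velocities $0$ and $1$, and irrational velocities are not covered. The same paper shows that some restriction is necessary, because non-uniformly travelling fronts exist for $\epsilon$ close to $1$.

Here we determine that restriction exactly, and we treat the remaining velocities. After recalling the model (Section 2), we derive inequalities that hold when an interface is further ahead, or further behind, than in its past (Section 3). They give the critical coupling

$$\epsilon_*(a)=\frac{2+a}{2+2a}\in\left(\tfrac34,1\right)$$

for convergence inside the plateaus (Section 4). We then bound the drift of any interface by a sum of Farey gaps, and show that the bound is attained (Section 5). This yields the stability of the fronts with irrational velocity, and the Brjuno condition for an asymptotic phase (Section 6). Finally, we prove convergence to a single front for localized initial conditions (Section 7).

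## 2 The CML and its fronts

Fix $a,\epsilon,c\in(0,1)$. The phase space is $\ell^\infty(\mathbb Z)$ with the supremum norm, which is the union of the phase spaces $[-M,M]^{\mathbb Z}$ of [3]. Let $H$ be the Heaviside function, with $H(0)=1$, and put

$$f(x)=ax+(1-a)H(x-c),\qquad (Wx)_s=(1-\epsilon)x_s+\tfrac{\epsilon}{2}(x_{s-1}+x_{s+1}).$$

In terms of the **code** $\theta^t_s=H(x^t_s-c)$, the dynamics is

$$x^{t+1}=Wf(x^t)=aWx^t+(1-a)W\theta^t. \tag{1}$$

In particular $\|x^t\|\le\max\{1,\|x^0\|\}$.

**Definition 2.1.** A **kink** is a configuration with code $H(s-J)$ for some $J\in\mathbb Z$. An **interface** is an orbit $\{x^t\}_{t\ge0}$ consisting of kinks. Its position at time $t$ is denoted by $J_t$.

Every interface satisfies $|J_{t+1}-J_t|\le1$. A non-decreasing kink always generates an interface, and every kink does when $\epsilon\le\frac23$ [3, Proposition 7.4].

Let $\pi_k(n)$ be the kernel of $W^k$. It is the law at time $k$ of a symmetric random walk, and it is positive exactly when $|n|\le k$. Set

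$$l_{n,k}=(1-a)a^{k-1}\pi_k(n),\qquad G_k(j)=\sum_{n\le j}l_{n,k},$$

$$\eta(v)=\sum_{k\ge1}G_k(\lfloor vk\rfloor),\qquad \eta(v^-)=\sum_{k\ge1}G_k(\lceil vk\rceil-1).$$

We recall the following facts from [3, Section 5]. There is a unique $v\in[-1,1]$ for which

$$\gamma_-=c-\eta(v^-)\ge0\qquad\text{and}\qquad\gamma_+=\eta(v)-c\ge0 .$$

From now on, $v$ denotes this velocity. If $v$ is irrational, then $\gamma_-=\gamma_+=0$. If $v=p/q$ in lowest terms, then

$$\gamma_-+\gamma_+=\sum_{j\ge1}l_{jp,jq}>0$$

is the width of the plateau. We call $c$ **locked** if it is interior to a plateau, that is, if $\gamma_->0$ and $\gamma_+>0$.

The **front** of phase $\sigma\in\mathbb R$ is

$$(R^t_\sigma)_s=\sum_{k\ge1}G_k\big(s-\lceil v(t-k)+\sigma\rceil\big)=\phi(s-vt-\sigma),$$

where $\phi$ is non-decreasing, with limits $0$ and $1$. It satisfies the affine recursion in (1) with $\theta^t_s=H(s-\lceil vt+\sigma\rceil)$. It is an orbit of the CML unless $v$ is rational and $\gamma_-=0$, in which case it is the "ghost front" of [3]. We use the word front in both cases.

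**Lemma 2.2.** *(i) If $0\le h\le t$ and an interface satisfies $J_j=\lceil vj+\sigma\rceil$ for $t-h\le j<t$, then $\|x^t-R^t_\sigma\|\le(2+\|x^0\|)a^h$.*

*(ii) If the orbit of a kink satisfies $\|x^t-R^t_\sigma\|\to0$, then its code is $H(s-\lceil vt+\sigma\rceil)$ for all large $t$.*

*Proof:* Subtract the two recursions. This gives (i). In case (ii), it gives $W\psi^t\to0$, where $\psi^t$ is the difference of the two codes. Looking just beyond the end of the support shows that

$$\|W\psi\|\ge\epsilon/2\quad\text{for every non-zero, finitely supported }\psi:\mathbb Z\to\mathbb Z. \tag{2}$$

Hence $\psi^t=0$ for large $t$. $\Box$

Thus an interface that **converges to a front** acquires the code of this front in finite time, and the convergence has rate $a^t$.

## 3 The extremal times of an interface

Consider an interface. We extend its positions to the past by $J_t=\lceil vt\rceil$ for $t<0$, and define its **deviation** by

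$$b_t=J_t-vt .$$

Solving (1) gives, for $t\ge0$,

$$x^t_s=\sum_{k\ge1}G_k(s-J_{t-k})+r^t_s,\qquad r^t=a^tW^t(x^0-R^0_0). \tag{3}$$

Below, $C$ denotes positive constants that depend only on the parameters and on the interface.

**Definition 3.1.** Let $1\le n\le\infty$. A time $t\ge0$ is an **$n$-minimum** if $b_t\le b_{t-k}$ for all integers $1\le k\le n$. It is **strict** if all these inequalities are strict. An **$n$-maximum** is defined in the same way, and an **$n$-extremum** is one or the other.

A minimum of the deviation is already used in the proof of [3, Lemma 8.6]. Our method is to evaluate (3) at such times. The effect of the past beyond lag $n$ is bounded by

$$e_n=\sup_{t\ge0}\ \sum_{k>n}\ \sum_{j:\ |j-vk|\le|b_t-b_{t-k}|+1}l_{j,k}\ \le a^n,\qquad e_\infty=0 .$$

**Lemma 3.2.** *At an $n$-minimum and at an $n$-maximum, respectively,*

$$\sum_{k\le n:\ b_{t-k}\ge b_t+1}l_{\lfloor vk\rfloor,k}\le\gamma_++e_n+r^t_{J_t}, \tag{4}$$

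$$\sum_{k\le n:\ b_{t-k}\le b_t-1}l_{\lceil vk\rceil,k}\le\gamma_-+e_n-r^t_{J_t-1}. \tag{5}$$

*At a strict $n$-minimum and at a strict $n$-maximum, respectively,*

$$\gamma_-+\sum_{k\le n:\ b_{t-k}>b_t+1}l_{\lceil vk\rceil-1,k}\le e_n+r^t_{J_t}, \tag{6}$$

$$\gamma_++\sum_{k\le n:\ b_{t-k}<b_t-1}l_{\lfloor vk\rfloor+1,k}\le e_n-r^t_{J_t-1}. \tag{7}$$

*Proof:* The number $J_t-J_{t-k}=vk+b_t-b_{t-k}$ is an integer. At an $n$-minimum and for $k\le n$, it is at most $\lfloor vk\rfloor$. It is at most $\lfloor vk\rfloor-1$ if $b_{t-k}\ge b_t+1$. Comparing (3) term by term with $\eta(v)$ therefore gives

$$c\le x^t_{J_t}\le\eta(v)-\sum_{k\le n:\ b_{t-k}\ge b_t+1}l_{\lfloor vk\rfloor,k}+e_n+r^t_{J_t},$$

which is (4). At a strict minimum, $\lfloor vk\rfloor$ can be replaced by $\lceil vk\rceil-1$, and the comparison with $\eta(v^-)$ gives (6).

At a maximum, $J_t-1-J_{t-k}\ge\lceil vk\rceil-1$. At a strict maximum, $J_t-1-J_{t-k}\ge\lfloor vk\rfloor$. These bounds improve by one unit for the indices in (5) and (7), respectively. Both inequalities then follow from $x^t_{J_t-1}<c$. $\Box$

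We also need the size of the coefficients near the ray $n=vk$. For $|v|<1$, let

$$w(z)=1-\epsilon+\tfrac\epsilon2(z+z^{-1}),$$

let $\rho$ be the minimizer of $w(z)z^{-v}$ on $(0,\infty)$, and put

$$\mu=a\,w(\rho)\rho^{-v},\qquad u_k=\mu^k/\sqrt k .$$

Then $\mu\le a$, with equality only for $v=0$. In particular $u_{k+j}\le a^ju_k$.

**Lemma 3.3.** *Let $|v|<1$. Then $l_{n,k}\le Cu_k\rho^{vk-n}$ for all $n$, and $l_{n,k}\ge u_k/C$ for $|n-vk|\le1$. Consequently, if $t$ is a strict $n$-extremum and $|b_t-b_{t-k}|>1$ for some $1\le k\le n$, then*

$$u_k\le C(e_n+\bar r_t),\qquad\text{where }\ \bar r_t=\max\{|r^t_{J_t}|,|r^t_{J_t-1}|\}\le Ca^t. \tag{8}$$

*Proof:* We have $l_{n,k}=\frac{1-a}{a}\mu^k\rho^{vk-n}\tilde\pi_k(n)$, where $\tilde\pi_k(n)=\pi_k(n)\rho^n/w(\rho)^k$. This is the law of a walk whose steps have mean $v$ and take each of the values $-1,0,1$ with positive probability.

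By the local limit theorem [12, Chapter VII], $\sqrt k\,\tilde\pi_k(n)$ differs by $o(1)$, uniformly in $n$, from a centred Gaussian density evaluated at $(n-vk)/\sqrt k$. This gives both bounds for large $k$. For the remaining $k$, note that $|n-vk|\le1$ implies $|n|\le k$. Inequality (8) follows from (6) and (7). $\Box$

## 4 The nonlinear stability of fronts with rational velocity

**Theorem 4.1.** *(i) If $\epsilon<\epsilon_*(a)$ and $c$ is locked, every interface converges to a front. In particular, if $\epsilon\le\frac23$, every kink converges to a front, for every $a$ and every locked $c$.*

*(ii) If $\epsilon\ge\epsilon_*(a)$, then for the locked value $c=\frac12$ there is an interface that converges to no front.*

*(iii) If $\epsilon>\frac23$ and $a$ is small enough, there are a locked $c$ and a kink whose orbit converges to no front.*

So $\epsilon_*(a)$ is the optimal bound for interfaces, and $\frac23$ is the optimal bound independent of $a$ for arbitrary kinks.

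The threshold comes from the alternating sum that governs the oscillating front of [3, Appendix B]. Since $\pi_k(0)=\frac1{2\pi}\int_0^{2\pi}(1-\epsilon+\epsilon\cos\varphi)^kd\varphi$, this sum is

$$D=\sum_{k\ge1}(-1)^kl_{0,k}=\frac{1-a}{a}\left(\frac1{\sqrt{(1+a)(1+a-2a\epsilon)}}-1\right).$$

Hence $D<0$ if and only if $\epsilon<\epsilon_*(a)$. We have to show that no other obstruction appears at a smaller coupling, whatever the velocity. This rests on the following inequality, proved in Appendix A.

**Proposition 4.2.** *If $\epsilon<\epsilon_*(a)$, there is $\kappa\in(0,1)$ such that, for all integers $0<n<N$ and $1\le k\le N$,*

$$l_{n,N}\le\kappa^{N-k}\,l_{\lfloor nk/N\rfloor,k}.$$

### 4.1 The interfaces with bounded deviation

**Proposition 4.3.** *Let $v$ be rational and $\epsilon<\epsilon_*(a)$. Every interface with bounded deviation converges to a front, whether or not $c$ is locked.*

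*Proof:* If $|v|=1$, the sequence $(b_t)_{t\ge0}$ is monotone, bounded and integer-valued, so it is eventually constant.

*The case $0<v=p/q<1$.* The values $b_t$ lie in $\frac1q\mathbb Z$, and $b_t-b_{t-q}\in\mathbb Z$. Let $\alpha=\liminf b_t$ and $\omega=\limsup b_t$. Both values are taken infinitely often, and $\alpha\le b_t\le\omega$ from some time $T$ on. If $\omega<\alpha+1$, then $J_t=\lceil vt+\alpha\rceil$ for $t\ge T$ and we are done. Suppose that $\omega\ge\alpha+1$.

Take a large $t$ with $b_t=\omega$, and let $t'$ be the first later time with $b_{t'}=\alpha$. Put

$$\lambda_j=l_{jp,jq},\qquad h=\Big\lceil\frac{t'-t}{q}\Big\rceil\ge1,\qquad S=\Big\{1\le j\le\frac{t-T}{q}:\ b_{t-jq}<\omega\Big\}.$$

The time $t$ is a $(t-T)$-maximum, and $b_{t-jq}\le\omega-1$ for $j\in S$. So (5) gives, as $t\to\infty$,

$$\sum_{j\in S}\lambda_j\le\gamma_-+o(1). \tag{9}$$

The time $t'$ is a $(t'-T)$-minimum, and the following distinct lags $k$ satisfy $b_{t'-k}\ge\alpha+1$.

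- The lags $k=jq$ with $1\le j<h$. Here $t<t'-k<t'$, so $b_{t'-k}-\alpha$ is a positive integer. Each contributes $\lambda_j$ to (4).
- The lags $k=t'-t+jq$ with $0\le j\le(t-T)/q$ and $j\notin S$. Here $b_{t'-k}=\omega$. Since $k\le(h+j)q$, each contributes at least $\lambda_{h+j}$, by Proposition 4.2.

As $\sum_{j\ge1}\lambda_j=\gamma_-+\gamma_+$, inequality (4) yields

$$\gamma_-+\gamma_+-\sum_{j\in S}\lambda_{h+j}\le\gamma_++o(1).$$

Proposition 4.2 also gives $\lambda_{h+j}\le\kappa\lambda_j$. Together with (9), this implies $\gamma_-\le\kappa\gamma_-+o(1)$. Hence $\gamma_-=0$.

Now (5) shows that, at every sufficiently large time $t$ with $b_t=\omega$, we have $b_{t-k}>\omega-1$ for $1\le k\le q$. In particular $b_{t-q}=\omega$. Iterating backwards from arbitrarily large such times, we find that $b_t>\omega-1\ge\alpha$ for all large $t$. This is a contradiction.

*The case $-1<v<0$.* Since $l_{-n,k}=l_{n,k}$, the substitution $(b,v,\gamma_\pm)\mapsto(-b,-v,\gamma_\mp)$ exchanges (4) and (5), up to the terms $o(1)$. The preceding argument therefore applies.

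*The case $v=0$.* We adapt the Lyapunov function argument for symmetric networks of Goles and Olivos [9] and of Marcus and Westervelt [11].

The sequences $\psi^t_s=H(s-J_t)-H(s)$ are supported in a fixed finite set and vanish for $t<0$. The operator $L=aW$ is self-adjoint on $\ell^2(\mathbb Z)$, with norm $a$. So

$$z^t=\sum_{k\ge0}L^k\psi^{t-k}\qquad\text{and}\qquad\xi^t=Lz^{t-1}=z^t-\psi^t$$

are bounded in $\ell^2$, and (3) reads $x^t=R^0_0+\frac{1-a}a\xi^t+r^t$.

By the definition of the code, $\langle\psi^t-\psi^{t-2},x^t-c\rangle\ge0$ for $t\ge0$. Sum these inequalities over $t$. The terms containing $R^0_0-c$ telescope, and those containing $r^t$ are summable. Hence the partial sums of $\langle\psi^t-\psi^{t-2},\xi^t\rangle$ are bounded below. On the other hand,

$$\langle\psi^t-\psi^{t-2},\xi^t\rangle=\langle z^t,Lz^{t-1}\rangle-\langle z^{t-1},Lz^{t-2}\rangle-\tfrac12\big(\|\xi^t\|_2^2-\|\xi^{t-2}\|_2^2\big)-\tfrac12\|\xi^t-\xi^{t-2}\|_2^2 .$$

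All terms but the last telescope, so $\xi^t-\xi^{t-2}\to0$. Since $L\psi^t=\xi^{t+1}-L\xi^t$, we get $W(\psi^t-\psi^{t-2})\to0$. By (2), $J_t=J_{t-2}$ for large $t$.

If $J_t$ is not eventually constant, it eventually alternates between two values $j$ and $j+1$. Along the times with $J_t=j$, formula (3) gives $0<x^t_j-x^{t+1}_j\to D$. This is impossible because $D<0$. $\Box$

### 4.2 Proof of Theorem 4.1

*(i)* By (6) and (7), a strict $\infty$-extremum $t$ satisfies $\min\{\gamma_-,\gamma_+\}\le Ca^t$. Since $c$ is locked, there are finitely many such times. Hence $b$ is bounded, and Proposition 4.3 applies. The statement on kinks follows from $\frac23<\epsilon_*(a)$.

*(ii)* Let $d=\frac12\sum_kl_{0,k}$. Then $\eta(0^-)=\frac12-d$ and $\eta(0)=\frac12+d$, so $c=\frac12$ is locked, with $v=0$.

Following [3, Appendix B], let $j_t=0$ for even $t$, let $j_t=1$ for odd $t$, and put $y^t_s=\sum_kG_k(s-j_{t-k})$. Then

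$$y^t_0=\tfrac12+\tfrac12(-1)^tD,\qquad y^t_s\ge\tfrac12+d\quad(s\ge1),\qquad y^t_s\le\tfrac12-d\quad(s\le-1).$$

For $0<\delta<d$, set

$$x^t_s=y^t_s+\delta(-1)^s\big(a(1-2\epsilon)\big)^t .$$

The added term solves the homogeneous part of (1), and at $s=0$ it has the sign of $(-1)^t$. Since $D\ge0$, the code of $x^t$ is $H(s-j_t)$ for all $t\ge0$. So $\{x^t\}$ is an interface, and it converges to no front by Lemma 2.2.

*(iii)* Fix $c\in(1-\frac\epsilon2,\epsilon)$. We have $\eta(1)=1$, and $\eta(1^-)\to1-\frac\epsilon2$ as $a\to0$. Thus $c$ is locked for small $a$.

Let $A=2/(3\epsilon-2)$, and let $x^0_s=H(s)$ except that $x^0_{-1}=-A/a$ and $x^0_0=1+A/a$. This is a kink. Its image $x^1$ does not depend on $a$. It satisfies $x^1_{-1}=1+\frac\epsilon2$ and $x^1_0=-\frac\epsilon2$, and its code is $(\dots,0,0,1,0,1,1,\dots)$. The operator $W$ maps this code to

$$\big(\dots,0,\ \tfrac\epsilon2,\ 1-\epsilon,\ \epsilon,\ 1-\tfrac\epsilon2,\ 1,\dots\big),$$

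whose code is the same pattern shifted by one site. For $t\ge1$ we have $\|x^{t+1}-W\theta^t\|\le a(1+\|x^1\|)$. So, for small $a$, the pattern persists for ever, and Lemma 2.2 excludes convergence to a front. $\Box$

## 5 The drift of interfaces

When $c$ is not locked, the deviation can be unbounded. Its growth is governed by the arithmetic of $v$.

Among the fractions with denominator at most $m$, let $v_m^-$ be the largest one strictly below $v$, and $v^+_m$ the smallest one strictly above $v$. Put

$$g_m=v^+_m-v^-_m,\qquad B(N)=\sum_{m=1}^Ng_m .$$

An irrational $v$, whose convergents have denominators $q_j$, is a **Brjuno number** if $\sum_j(\log q_{j+1})/q_j<\infty$. This condition comes from the analytic linearization problem [1, 13]. The following elementary facts are proved in Appendix B.

**Lemma 5.1.** *For every $v$, $B(N)=O(\log N)$. If $v=p/q$, then $\sum_{m\le N}|v-v_m^\pm|\sim q^{-1}\log N$. If $v$ is irrational, then $B$ is bounded if and only if $v$ is a Brjuno number, and*

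$$\sum_{m=q_j}^Ng_m\le\frac{4(2+\log N)}{q_j}\qquad(j\ge1). \tag{10}$$

For $0<\delta<\min\{c,1-c\}$, the configurations $R^0_0\pm\delta$ are non-decreasing kinks, so they generate interfaces.

**Theorem 5.2.** *Let $|v|<1$ and $\epsilon\in(0,1)$.*

*(i) Every interface satisfies $|b_{t+N}-b_t|\le C(1+B(N))$ for all $t\ge0$ and $N\ge1$. In particular $J_t=vt+O(\log t)$.*

*(ii) Let $v\ne0$. If $\gamma_-=0$, the interface starting from $R^0_0+\delta$ satisfies*

$$b_t\le C-\frac1C\sum_{m\le t}(v-v^-_m).$$

*If $\gamma_+=0$, the interface starting from $R^0_0-\delta$ satisfies*

$$b_t\ge\frac1C\sum_{m\le t}(v^+_m-v)-C.$$

In particular, at both edges of every plateau with $0<|v|<1$, arbitrarily small perturbations of a front drift by an amount of exact order $\log t$.

The arithmetic enters through one observation. If $0<t-t'\le m$, then $(J_t-J_{t'})/(t-t')$ is a fraction with denominator at most $m$. Therefore

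$$\begin{aligned}b_t<b_{t'}&\ \Longrightarrow\ b_{t'}-b_t\ge(t-t')(v-v^-_m),\\ b_t>b_{t'}&\ \Longrightarrow\ b_t-b_{t'}\ge(t-t')(v^+_m-v).\end{aligned} \tag{11}$$

For an interval of times $I$, write $\operatorname{osc}I=\max_Ib-\min_Ib$.

**Lemma 5.3.** *Let $|v|<1$. For every interface there is an integer $K\ge2$ with the following properties, for all $m\ge1$.*

*(i) If $t\ge Km$ is a strict $Km$-extremum, then $\operatorname{osc}[t-m,t]\le1$.*

*(ii) For all $T\ge0$ and $N\ge2Km$,*

$$\operatorname{osc}[T,T+N]\le\operatorname{osc}[T,T+2Km]+K\sum_{i=m}^Ng_i .$$

*Proof:* *(i)* If the conclusion fails, (8) gives $\mu^m/\sqrt m\le Ca^{Km}$. For $K$ large enough, this is false for every $m\ge1$.

*(ii)* Call $t>T$ a record if $b_t<b_j$ for all $T\le j<t$. Consider a record $t\in(T+2Km,T+N]$, and let $t'$ be the preceding record, or $T$ if there is none. Let $i=\lfloor(t-T)/K\rfloor$, and let $k\le i$ be the denominator of $v^-_i$.

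The time $t$ is a strict $Ki$-minimum, so $0<b_{t-k}-b_t\le1$ by (i). Hence $J_t-J_{t-k}=\lceil vk\rceil-1=kv_i^-$, that is,

$$b_{t-k}-b_t=k(v-v_i^-).$$

If $t'\le t-k$, then $b_{t'}\le b_{t-k}$. If $t'>t-k$, then $b_{t'}<b_{t-k}$, and (11) gives $b_{t-k}-b_{t'}\ge(t'-t+k)(v-v_i^-)$. In both cases,

$$b_{t'}-b_t\le|I_t|\,(v-v^-_i),\qquad I_t=\big(\max\{t',t-k\},\,t\big]\cap\mathbb Z .$$

The sets $I_t$ attached to different records are disjoint. Every $T+j\in I_t$ satisfies $j>(t-T)/2>Km$ and $\lfloor j/K\rfloor\le i$. Summing over the records, we find that the minimum of $b$ decreases after time $T+2Km$ by at most

$$\sum_{Km<j\le N}\big(v-v^-_{\lfloor j/K\rfloor}\big)\le K\sum_{i=m}^N(v-v_i^-).$$

In the same way, the maximum increases by at most $K\sum_{i=m}^N(v^+_i-v)$. $\Box$

*Proof of Theorem 5.2:* Part (i) follows from Lemma 5.3(ii) with $m=1$, since $|b_{t+1}-b_t|\le2$ for $t\ge0$.

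For (ii), note that (i) gives $|b_t-b_{t-k}|\le C\log(2+k)$ for all $t\ge0$ and $k\ge1$. This includes the lags $k>t$, because $b$ takes values in $[0,1)$ at negative times. By Lemma 3.3,

$$e_n\le C\sum_{k>n}k^C\mu^k\le C\nu^n$$

for some $\nu\in(\mu,a)$. Choose an integer $Q\ge2$ with $\nu^{1-1/Q}<a$.

Let $\gamma_-=0$ and $x^0=R_0^0+\delta$, so that $r^t_s=\delta a^t$. By (5),

$$\delta a^t\le e_n\quad\text{at every $n$-maximum }t. \tag{12}$$

Hence there is $T\ge2$ such that no $t\ge T$ is a $\lfloor(1-1/Q)t\rfloor$-maximum. For each $t\ge T$ there is thus a time $t'\in[t/Q,t)$ with $b_{t'}>b_t$. By (11),

$$b_{t'}-b_t\ge(t-t')(v-v^-_t)\ge\sum_{t'\le j<t}(v-v^-_{Qj}).$$

We repeat this step until we reach a time in $[0,T)$. Since $v-v_m^-$ is non-increasing in $m$, we obtain

$$b_t\le\max_{[0,T]}b-\sum_{T\le j<t}(v-v^-_{Qj})\le\max_{[0,T]}b-\frac1Q\sum_{QT\le m<Qt}(v-v_m^-).$$

This is the first estimate. The second follows in the same way from (4). $\Box$

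## 6 The nonlinear stability of fronts with irrational velocity

For an irrational velocity, the critical coupling plays no role.

**Theorem 6.1.** *Let $v$ be irrational and $\epsilon\in(0,1)$.*

*(i) For every interface there are phases $\sigma_t$ such that $\|x^t-R^t_{\sigma_t}\|\to0$.*

*(ii) If $v$ is a Brjuno number, the phases can be chosen to converge.*

*(iii) If $v$ is not a Brjuno number, there are interfaces starting arbitrarily close to a front for which every such choice satisfies $|\sigma_t|\to\infty$.*

*Proof:* The values $b_t$ are distinct modulo $1$, so every extremum is strict. Fix $j\ge1$ and put

$$m=q_j,\qquad n=2K^2m,\qquad N=3n^3 .$$

We first show that every interval $[T,T+N]$ with $T\ge n$ contains an $n$-extremum. Suppose that it does not. Starting from $T+N$, we can then move backwards by steps of length at most $n$, each of which decreases $b$, until we reach some $t_1\in[T-n,T)$. Using steps that increase $b$, we likewise reach some $t_2\in[T-n,T)$. By (11),

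$$b_{t_2}-b_{t_1}\ge N(v-v_n^-)+N(v_n^+-v)=Ng_n\ge N/n^2=3n .$$

This contradicts $|b_{t_2}-b_{t_1}|\le2n$.

*(i)* For $t\ge3N$, choose an $n$-extremum $t^*\in[t-2N,t-N]$. Lemma 5.3(i) gives $\operatorname{osc}[t^*-2Km,t^*]\le1$. Now apply Lemma 5.3(ii) to the interval of length $3N$ that starts at $t^*-2Km$. By (10),

$$\operatorname{osc}[t-N,t]\le1+\delta_j,\qquad\delta_j=\frac{4K(2+\log 3N)}{q_j}.$$

Since $N$ is polynomial in $q_j$, we have $\delta_j\to0$ as $j\to\infty$.

Given $h\ge1$, choose $j$ so that $N\ge h$ and $\delta_j<\min_{1\le k\le h}\operatorname{dist}(vk,\mathbb Z)$. A difference between two values of $b$ on $[t-h,t]$ then cannot lie in $[1,1+\delta_j]$. Hence $\operatorname{osc}[t-h,t]<1$ for all $t\ge3N$. In other words,

$$t-\tau_t\to\infty,\qquad\text{where }\ \tau_t=\min\{\tau\ge0:\ \operatorname{osc}[\tau,t]<1\}. \tag{13}$$

Let $\sigma_t$ be the minimum of $b$ on the window $[\max\{\tau_t,t/2\},t]$. At the times $i$ of this window, $J_i=\lceil vi+\sigma_t\rceil$. The length of the window tends to infinity, so Lemma 2.2 proves (i).

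*(ii)* Apply Lemma 5.3(ii) from $t^*-2Km$ to arbitrarily long intervals. This gives

$$\limsup b_t-\liminf b_t\le1+K\sum_{i\ge q_j}g_i .$$

Letting $j\to\infty$, we find $\limsup b_t\le\alpha+1$, where $\alpha=\liminf b_t$ is finite.

Clearly $\sigma_t\ge\alpha-o(1)$. On the window that defines $\sigma_t$, the values of $b$ lie in $[\sigma_t,\sigma_t+1)$. Modulo $1$ they form a long orbit segment of an irrational rotation, so their maximum is $\sigma_t+1-o(1)$. Hence $\sigma_t\le\alpha+o(1)$, and $\sigma_t\to\alpha$.

*(iii)* One of the series $\sum(v-v_m^-)$ and $\sum(v_m^+-v)$ diverges. By Theorem 5.2(ii), one of the initial conditions $R^0_0\pm\delta$ gives $|b_t|\to\infty$, for every small $\delta$. If $\|x^t-R^t_{\sigma_t}\|\to0$, then

$$\phi(b_t-\sigma_t)\ge c-o(1)\qquad\text{and}\qquad\phi(b_t-1-\sigma_t)\le c+o(1).$$

Since $0<c<1$, the difference $b_t-\sigma_t$ is bounded. $\Box$

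## 7 The localized interfaces

The drift in Theorem 5.2 is caused by perturbations that do not decay in space. Such perturbations prevent convergence to a single front whenever $c$ is not locked, even for a Brjuno velocity.

**Proposition 7.1.** *If $c$ is not locked, at least one of the interfaces starting from $R_0^0\pm\delta$ converges to no front.*

*Proof:* Assume that $\gamma_-=0$ and take $x^0=R^0_0+\delta$; the other case is symmetric. Suppose that $J_t=\lceil vt+\sigma\rceil$ for $t\ge T$. Then $b$ is bounded, and since $\max_n\pi_k(n)\to0$, we have $e_n=o(a^n)$.

On $[T,\infty)$, the sequence $b$ is either periodic or does not attain its supremum. In both cases, infinitely many $t$ are $(t-T)$-maxima. At these times (5) gives $\delta a^t\le e_{t-T}=o(a^t)$, a contradiction. $\Box$

For $|v|<1$, we call an interface **localized** if

$$\sum_{s\in\mathbb Z}|x^0_s-H(s)|\,\rho^s<\infty,$$

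with $\rho$ as in Section 3. This holds, for instance, if $x^0$ differs from $H$ at finitely many sites. When $v\ne0$, the condition constrains only the side towards which the interface moves.

**Theorem 7.2.** *Let $|v|<1$, and assume that $v$ is irrational or that $\epsilon<\epsilon_*(a)$. Then every localized interface converges to a front.*

*Proof:* *The remainder.* We have $(R^0_0)_s=\sum_{n,k}l_{n,k}H(s-n+\lfloor vk\rfloor)$. Moreover,

$$\sum_s|H(s-j)-H(s)|\rho^s\le|j|(1+\rho^j),\qquad\sum_nl_{n,k}\rho^{n-vk}=\tfrac{1-a}{a}\mu^k .$$

It follows that $R^0_0-H$, and hence $x^0-R^0_0$, is absolutely summable with the weight $\rho^s$. By (3) and Lemma 3.3,

$$\bar r_t\le Cu_t\rho^{-b_t}\qquad(t\ge1). \tag{14}$$

*The deviation is bounded.* Suppose that $b$ is unbounded below. For a large $T$, let $\alpha=\inf_{j\le T}b_j$, and let $t>T$ be the first time with $b_t<\alpha-1$. This is a strict $\infty$-minimum, and $b_T-b_t>1$. Also $b_t\ge\alpha-3$, so $|b_t|=O(\log T)$ by Theorem 5.2(i). Then (8) and (14) give

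$$u_{t-T}\le Cu_t\rho^{-b_t}\le Ca^TT^Cu_{t-T},$$

which is false for large $T$. The same argument bounds $b$ from above.

If $v$ is rational, Proposition 4.3 now completes the proof.

*Irrational velocities.* Since $b$ is bounded, Lemma 3.3 and (14) give $e_n+\bar r_t\le Cu_n$ for $1\le n\le t$. Inequality (8) then reads $u_k\le Cu_n\le Ca^{n-k}u_k$. So there is $K'$ such that, at a strict $n$-extremum $t\ge n$,

$$1\le k\le n\ \text{ and }\ |b_t-b_{t-k}|>1\quad\Longrightarrow\quad n-k\le K'. \tag{15}$$

We claim that the non-decreasing sequence $\tau_t$ of (13) is eventually constant. Suppose that it jumps at a large time $t$, and put $i=\tau_t-1$. The intervals $[i,t-1]$ and $[i+1,t]$ have oscillation less than $1$, while $[i,t]$ does not. Hence $|b_t-b_i|>1$. As $\operatorname{osc}[\tau_{t-1},t-1]<1$, the time $t$ is a strict $(t-\tau_{t-1})$-extremum, and (15) gives $i-\tau_{t-1}\le K'$.

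Let $t'>t$ be the next jump, and put $i'=\tau_{t'}-1$. Since $\tau_{t'-1}=i+1$, the same reasoning gives

$$1\le i'-i\le K'+1,\qquad|b_{t'}-b_{i'}|>1 .$$

Write the minimum and the maximum of $b$ on $I=[i'+1,t-1]$ as $\sigma$ and $\sigma+1-g$. By (13), the length of $I$ tends to infinity with $t$, so $g\to0$.

Each of the times $i,t,i',t'$ lies, together with $I$, in an interval of oscillation less than $1$. The four corresponding values of $b$ therefore belong to $(\sigma-g,\sigma+1)$. The inequalities $|b_t-b_i|>1$ and $|b_{t'}-b_{i'}|>1$ then force

$$b_i,\ b_{i'}\in(\sigma-g,\sigma)\cup(\sigma+1-g,\sigma+1).$$

Thus $\operatorname{dist}(v(i'-i),\mathbb Z)<g$. This is impossible for small $g$, because $1\le i'-i\le K'+1$ and $v$ is irrational. The claim follows.

Let $\tau$ be the final value of $\tau_t$, and let $\sigma=\inf_{t\ge\tau}b_t$. Then $\sigma\le b_t\le\sigma+1$ for $t\ge\tau$, and $b_t=\sigma+1$ at most once. Hence $J_t=\lceil vt+\sigma\rceil$ for all large $t$. $\Box$

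## 8 Concluding Remarks

For $\epsilon<\epsilon_*(a)$ and $0<|v|<1$, the results give the following description. When $\epsilon\le\frac23$, it applies to all kink initial conditions.

| Parameter | Localized interfaces | Arbitrary interfaces |
|---|---|---|
| $c$ inside a plateau | converge to a front | converge to a front |
| $c$ at an edge of a plateau | converge to a front | drift of order at most $\log t$, which is attained |
| $v$ a Brjuno number | converge to a front | approach the fronts, with a convergent phase |
| $v$ irrational, not Brjuno | converge to a front | approach the fronts; the phase may diverge |

The difference between the two columns comes from two decay rates. A uniform perturbation decays like $a^t$, whereas the influence of the interface's own past decays like $\mu^t$, with $\mu<a$. The perturbation therefore acts like a change of $c$, which resolves the Devil's staircase up to denominators of order $t$. Summing the resulting errors on the velocity gives $B(t)$.

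Several questions remain open. The bound $\epsilon_*(a)$ is optimal for all plateaus taken together, but we have not determined the critical coupling of each moving plateau. We have not treated initial conditions with several crossings of $c$. Finally, the proofs use the affine formula (3), and we do not know whether a Brjuno-type condition holds for smooth local maps.

## Appendix A. Proof of Proposition 4.2

Put $\beta=2(1-\epsilon)/\epsilon$ and $Z=2+\beta$. Let $P_k(n)$ be the coefficient of $z^n$ in $(z+\beta+z^{-1})^k$, so that $\pi_k(n)=P_k(n)/Z^k$. The condition $\epsilon<\epsilon_*(a)$ is equivalent to

$$a(2-\beta)<2\beta. \tag{A1}$$

Write $m=\lfloor nk/N\rfloor$, so that $0\le m<k$. Steps 1 to 3 show that

$$\pi_N(n)\le\pi_k(m)\qquad\text{if }\beta\ge\tfrac23, \tag{A2}$$

which is the proposition with $\kappa=a$. Step 4 treats $\beta<\frac23$. The case $k=N$ is trivial, so we assume $k<N$.

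**Step 1: (A2) holds whenever $P_k$ is log-concave.** A symmetric log-concave sequence is largest at $0$. Moreover $\max\pi_N\le\max\pi_k$. This settles the case $m=0$.

For $m\ge1$, let $z=P_k(m-1)/P_k(m)\ge1$. Log-concavity gives $\pi_k(j)\le\pi_k(m)z^{m-j}$ for all $j$. Differentiating the generating function gives the recurrence

$$(k+1-m)P_k(m-1)=\beta mP_k(m)+(k+1+m)P_k(m+1).$$

Since $P_k(m+1)\le P_k(m)/z$, we deduce that $(k+1)(z-z^{-1})\le m(z+\beta+z^{-1})$. This means that

$$\frac{zw'(z)}{w(z)}\le\frac m{k+1}\le\frac nN .$$

The function $y\mapsto\log w(e^y)$ is convex and vanishes at $0$, so $w(z)\le z^{n/N}$. Therefore

$$\pi_N(n)=\sum_j\pi_k(j)\pi_{N-k}(n-j)\le\pi_k(m)\,z^{m-n}w(z)^{N-k}\le\pi_k(m)\,z^{m-nk/N}\le\pi_k(m).$$

**Step 2: $P_k$ is log-concave if $\beta\ge1$, or if $\beta\ge\frac23$ and $k\ge4$.** Assume that $P_k$ is log-concave. For $0\le j\le k$, put $X=P_k(j-1)/P_k(j)$ and $Y=P_k(j+1)/P_k(j)$. Then $XY\le1$, $P_k(j-2)\le X^2P_k(j)$ and $P_k(j+2)\le Y^2P_k(j)$. Hence

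$$\begin{aligned}\frac{P_{k+1}(j)^2-P_{k+1}(j-1)P_{k+1}(j+1)}{P_k(j)^2}&\ge(X+\beta+Y)^2-(X^2+\beta X+1)(Y^2+\beta Y+1)\\&=(1-XY)\big[(X+\beta)(Y+\beta)-1\big].\end{aligned}$$

If $\beta\ge1$, this is non-negative, and the induction starts at $k=1$.

Now let $\frac23\le\beta<1$. For $j\ge1$ we have $X\ge1$, and $(1+\beta)\beta>1$. For $j=0$ we have

$$P_k(1)\ge P_{k-1}(0)+\beta P_{k-1}(1)\ge\tfrac\beta2\big(\beta P_{k-1}(0)+2P_{k-1}(1)\big)=\tfrac\beta2P_k(0),$$

so $X+\beta=Y+\beta\ge\frac32\beta\ge1$. Thus $P_{k+1}$ is log-concave, and it remains to check $k=4$. The first coefficients are as follows.

| $k$ | $P_k(0)$ | $P_k(1)$ | $P_k(2)$ | $P_k(3)$ | $P_k(4)$ |
|---|---|---|---|---|---|
| 1 | $\beta$ | $1$ | $0$ | $0$ | $0$ |
| 2 | $2+\beta^2$ | $2\beta$ | $1$ | $0$ | $0$ |
| 3 | $6\beta+\beta^3$ | $3+3\beta^2$ | $3\beta$ | $1$ | $0$ |
| 4 | $6+12\beta^2+\beta^4$ | $12\beta+4\beta^3$ | $4+6\beta^2$ | $4\beta$ | $1$ |
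| 5 | $30\beta+20\beta^3+\beta^5$ | $10+30\beta^2+5\beta^4$ | $20\beta+10\beta^3$ | $5+10\beta^2$ | $5\beta$ |

We have $P_4(0)-P_4(1)=(1-\beta)^4+6\beta^2-8\beta+5>0$. For $j=1,2,3$, the quantities $P_4(j)^2-P_4(j-1)P_4(j+1)$ are

$$10\beta^6+20\beta^4+60\beta^2-24,\qquad20\beta^4+16,\qquad10\beta^2-4 .$$

All three are positive for $\beta\ge\frac23$.

**Step 3: (A2) for $\frac23\le\beta<1$ and $k\le3$.** By Steps 1 and 2, $\pi_N(n)\le\pi_i(\lfloor ni/N\rfloor)$ for $4\le i\le N$, and $\pi_i$ is then non-increasing on the non-negative integers. We also have $n/N\ge m/k$, and $\max\pi_N$ is non-increasing in $N$. These facts give the bounds $\pi_N(n)\le\pi_i(j)$ in the table below. In the second line, the bound is the larger of the two entries.

| $(k,m)$ | range of $N$ | $\pi_i(j)$ | $Z^{i-k}P_k(m)-P_i(j)$ |
|---|---|---|---|
| $(1,0)$ | $N=2$ | $\pi_2(1)$ | $\beta^2$ |
| $(1,0)$ | $N\ge3$ | $\pi_3(0)$, $\pi_3(1)$ | $4\beta^2-2\beta$, $\ \beta^3+\beta^2+4\beta-3$ |
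| $(2,0)$ | $N\ge3$ | $\pi_2(0)=\max\pi_2$ | $0$ |
| $(2,1)$ | $N=3$ | $\pi_3(2)$ | $2\beta^2+\beta$ |
| $(2,1)$ | $N\ge4$ | $\pi_4(2)$ | $2\beta^3+2\beta^2+8\beta-4$ |
| $(3,0)$ | $N=4$ | $\pi_4(1)$ | $\beta^4-2\beta^3+6\beta^2$ |
| $(3,0)$ | $N\ge5$ | $\pi_5(0)$ | $4\beta^4-10\beta^3+24\beta^2-6\beta$ |
| $(3,1)$ | $N=4$ | $\pi_4(2)$ | $3\beta^3+3\beta+2$ |
| $(3,1)$ | $N\ge5$ | $\pi_5(1)$ | $2(1-\beta^4)+12\beta(1-\beta)^2+9\beta^2$ |
| $(3,2)$ | $N=4$ | $\pi_4(3)$ | $3\beta^2+2\beta$ |
| $(3,2)$ | $N\ge5$ | $\pi_5(3)$ | $3\beta^3+2\beta^2+12\beta-5$ |

Every entry of the last column is non-negative on $[\frac23,1]$. This completes the proof of (A2).

**Step 4: the case $\beta<\frac23$.** Let $U=\sum U_i\beta^i$ and $V=\sum V_i\beta^i$ have non-negative coefficients. If $U_i/V_i\in[0,\infty]$ is non-decreasing over the indices where it is defined, then $U/V$ is non-decreasing in $\beta>0$. Indeed,

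$$U'V-UV'=\sum_{i>j}(i-j)(U_iV_j-U_jV_i)\beta^{i+j-1}\ge0 .$$

For $0\le s\le h$, the coefficient of $\beta^i$ in $P_h(s)$ is $h!/(i!\,j!\,(s+j)!)$, where $i+2j=h-s$. Dividing the coefficients of $\beta^i$ in $P_{h+1}(s+1)$ and in $\beta P_{h+1}(s)$ by this number gives, respectively,

$$\frac{h+1}{s+j+1}\qquad\text{and}\qquad\frac{(h+1)\,i}{(j+1)(s+j+1)},$$

where the second ratio is $\infty$ for $j=-1$. Both increase with $i$. Hence $\beta P_{h+1}(s+1)/P_h(s)$ and $\beta P_{h+1}(s)/P_h(s)$ are non-decreasing in $\beta$.

Since $0\le n-m\le N-k$, the function $\beta^{N-k}P_N(n)/P_k(m)$ is a product of $N-k$ such factors. It is therefore at most its value at $\beta=\frac23$, which is at most $(\frac23\cdot\frac83)^{N-k}$ by (A2). Consequently

$$\frac{l_{n,N}}{l_{m,k}}=\Big(\frac aZ\Big)^{N-k}\frac{P_N(n)}{P_k(m)}\le\kappa^{N-k},\qquad\kappa=\frac{16a}{9\beta(2+\beta)} .$$

By (A1) and $\beta<\frac23$, we have $\kappa<\dfrac{32}{9(4-\beta^2)}<1$. $\Box$

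## Appendix B. Proof of Lemma 5.1

We use standard properties of Farey series and of intermediate fractions [7, 10].

If $v=p/q$ and $m\ge q$, each Farey neighbour of $v$ has a denominator $q'\in(m-q,m]$ and lies at distance $1/(qq')$ from $v$. This gives the statements for rational $v$.

Let $v$ be irrational, and write $q_{j+1}=d_jq_j+q_{j-1}$. For $j\ge1$ and $q_j\le m<q_{j+1}$, the two fractions $v_m^\pm$ have denominators $q_j$ and $iq_j+q_{j-1}$, where $i=\lfloor(m-q_{j-1})/q_j\rfloor\in[0,d_j-1]$. Hence

$$g_m=\frac1{q_j(iq_j+q_{j-1})}.$$

The value $i=0$ occurs $q_{j-1}$ times and contributes $1/q_j$ to the sum. Each value $i\ge1$ occurs $q_j$ times and contributes between $1/((i+1)q_j)$ and $1/(iq_j)$. Thus

$$\frac{\log d_j}{q_j}\le\sum_{q_j\le m<q_{j+1}}g_m\le\frac{2+\log d_j}{q_j},$$

and the part of this sum with $m\le N$ is at most $(2+\log N)/q_j$.

Since $q_{j+2}\ge2q_j$, we have $\sum_{i\ge j}1/q_i\le4/q_j$. This proves (10), and also $B(N)=O(\log N)$.

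Finally, $0\le\log q_{j+1}-\log d_j\le\log2q_j$, and the series $\sum_j(\log2q_j)/q_j$ converges. So $B$ is bounded exactly when $\sum_j(\log q_{j+1})/q_j<\infty$. $\Box$
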